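\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\I}{\mathsf{i}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bop}{\mathcal{B}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\sBorel}{\mathsf{B_S}(\hh)}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Canonical Reduction of Quaternionic Spectral Operators:
A Short Proof via Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
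\maketitle

\begin{abstract}
Gantner proved that a bounded operator on a quaternionic right Banach space is
spectral precisely when it is the sum of an operator of scalar type and a
commuting quasi-nilpotent operator. The two summands are unique, and the scalar
part has the same $S$-spectrum and spectral decomposition as the operator.

We give a short proof of the full theorem. The definition of a spectral
operator reduces to two conditions on the characters of a commutative Banach
algebra, and these conditions yield both existence and uniqueness. Only the
basic facts of Gelfand theory are assumed. The proof uses no holomorphic
functional calculus, no local spectral theory and no theorem on complex
spectral operators.
\end{abstract}

{\bf 2020 Mathematics Subject Classification.} 47B40, 47S05, 46J05.\\
{\bf Key words and phrases.} quaternionic operators, spectral operators,
$S$-spectrum, canonical reduction, Gelfand theory.

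\section{Introduction}

In 1954 Dunford extended the Jordan decomposition of a matrix to the operators
on a complex Banach space that admit a resolution of the identity. Every such
operator is, in exactly one way, the sum of an operator of scalar type and a
commuting quasi-nilpotent operator \cite[Theorem~8]{Dunford}.

Over the quaternions the role of the spectrum is played by the $S$-spectrum,
which is a union of spheres \cite{CSS}. A spectral measure $E$ assigns
subspaces to sets of such spheres, so it does not distinguish between an
eigenvalue and its conjugate. The missing information is carried by a second
operator $J$, the spectral orientation. Developing ideas of Viswanath
\cite{Viswanath}, Gantner based a theory of quaternionic spectral operators on
such pairs $(E,J)$. Its central result is the canonical reduction
\[
T=S+N,\qquad S=\int_{\hh}s\,dE_J(s),
\]
with $N$ quasi-nilpotent and $SN=NS$ \cite[Theorem~6.7]{Gantner}.

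We know of two routes to this result. The proof in \cite{Gantner} obtains the
uniqueness of $E$ from a local spectral theory for slice hyperholomorphic
functions and that of $J$ from Riesz projections. It then shows that $N$ is
quasi-nilpotent by applying a perturbation theorem for the $S$-spectrum on each
cell of a fine partition, with separate computations on and off the real axis.
The second route identifies quaternionic spectral operators with certain
complex ones and transfers Dunford's theorem. The identification is already in
\cite[Section~5]{Gantner}, and Huo, Sabadini and Xu recently developed a
general transfer method that also covers Clifford modules
\cite[Sections~5 and~6]{HSX}. This route presupposes the complex theory, whose
standard development again passes through local spectra and the single valued
extension property \cite[Chapter~XV]{DS}.

Our proof works directly with $(E,J)$. Let $\varphi$ be a character of a maximal
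commutative algebra containing $T$, $E$ and $J$, and put $\lambda=\varphi(T)$.
The definition of a spectral operator says exactly that, for every $\varphi$,
\[
\varphi(E(\Delta))=1\ \Longrightarrow\ \lambda\in\overline{\Delta}
\qquad\text{and}\qquad
\lambda=\operatorname{Re}\lambda+\varphi(J)\,|\operatorname{Im}\lambda|.
\]
These two conditions give $\varphi(S)=\varphi(T)$, which is the existence of the
reduction. When they are applied to left and right multiplications on the
solutions of $T'X=XT$, they show that $X$ intertwines the spectral
decompositions of $T$ and $T'$. This gives the converse and the uniqueness.

Two of the ingredients are classical. The use of maximal ideals to recognize
the quasi-nilpotent part goes back to Dunford \cite{Dunford}. The spectral
analysis of $T'X=XT$ through commuting multiplication operators is due to
Rosenblum and Lumer \cite{Rosenblum,LR}, and its use to intertwine spectral
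measures is known from a proof of Fuglede's theorem \cite[Chapter~1]{RR}. What
we add is the scalar identity for the orientation displayed above. It removes
the estimates on partitions, and it reduces the uniqueness of $J$ to the
factorization of a difference of squares. The classical steps are also proved
below, so none of these works is needed to check the argument.

The article is organized in the following way. Section~\ref{Prelim} fixes the
notation and recalls Gelfand theory. Section~\ref{SpecOps} establishes the two
conditions and the intertwining property. Section~\ref{Reduction} proves the
canonical reduction, Theorem~\ref{Main}, and afterwards recovers the relation
with complex spectral operators as a by-product. Section~\ref{Conclusions}
contains two remarks on the hypotheses.

\section{Preliminaries}\label{Prelim}

For $s\in\hh$ we write $s_0=\operatorname{Re}s$, $s_1=|s-s_0|$ and
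\[
[s]=\{p\in\hh:\ p_0=s_0,\ p_1=s_1\}.
\]
We fix $\I\in\hh$ with $\I^2=-1$ and identify $\cc$ with $\rr+\I\rr$. In
particular $\lambda_1=|\operatorname{Im}\lambda|$ for $\lambda\in\cc$.

A set $\Delta\subset\hh$ is axially symmetric if it is a union of sets $[s]$,
or equivalently if it is invariant under all the isometries $s\mapsto h^{-1}sh$.
Its closure $\overline{\Delta}$ is then axially symmetric as well. The axially
symmetric Borel sets form a $\sigma$-algebra $\sBorel$. It is generated by its
closed members, because each $\Delta\in\sBorel$ is the preimage of
$\Delta\cap\cc$ under the continuous map $s\mapsto s_0+\I s_1$.

\subsection{The $S$-spectrum and spectral systems}

Let $V\neq\{0\}$ be a quaternionic right Banach space and let $\bop(V)$ be the
real algebra of bounded right linear operators on $V$. Restricting the scalars
to $\cc$ gives a complex Banach space $V_{\I}$, and $\bop(V)$ is a closed real
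subalgebra of the complex Banach algebra $\bop(V_{\I})$. In both algebras an
operator is invertible if and only if it is bijective. For $T\in\bop(V)$ we put
\[
\Q_s(T)=T^2-2s_0T+|s|^2\id,\qquad
\sigma_S(T)=\{s\in\hh:\ \Q_s(T)\text{ is not invertible}\}.
\]
For $\lambda\in\cc$, the number $\Q_s(\lambda)=(\lambda-s_0)^2+s_1^2$ vanishes
exactly when $s\in[\lambda]$.

\begin{definition}[{\cite[Section~4]{Gantner}}]
A \emph{spectral measure} is a uniformly bounded map $E:\sBorel\to\bop(V)$ that
is countably additive in the strong operator topology and satisfies
$E(\hh)=\id$ and $E(\Delta\cap\Delta')=E(\Delta)E(\Delta')$. A \emph{spectral
system} $(E,J)$ consists of a spectral measure $E$ and an operator
$J\in\bop(V)$ that commutes with $E$ and satisfies
\begin{equation}\label{System}
-J^2=E(\hh\setminus\rr),\qquad JE(\rr)=0.
\end{equation}
\end{definition}

Given the first identity in \eqref{System}, the second says that $-J^2$
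projects onto $\ran J$ along $\ker J$. This is how it is phrased in
\cite{Gantner}.

For a real simple function $g=\sum_k a_k\chi_{\Delta_k}$ with
$\Delta_k\in\sBorel$, put $\int g\,dE=\sum_k a_kE(\Delta_k)$. If $g\geq0$, this
equals $\int_0^{\max g}E(\{g>t\})\,dt$. Hence
$\|\int g\,dE\|\leq2\sup_\Delta\|E(\Delta)\|\sup|g|$ for all such $g$ of either
sign, and the integral extends by uniform limits to bounded real
$\sBorel$-measurable functions. If $E(K)=\id$ for some bounded $K\in\sBorel$,
we set
\begin{equation}\label{Integral}
\int_{\hh}s\,dE_J(s)=\int_Ks_0\,dE(s)+J\int_Ks_1\,dE(s)\in\bop(V).
\end{equation}
Since $E(\Delta\cap K)=E(\Delta)$, the choice of $K$ does not matter.

\subsection{Characters}

A character of a commutative unital complex Banach algebra $\alg$ is a unital
homomorphism $\varphi:\alg\to\cc$. We use the following textbook facts
\cite[Chapters~10 and~11]{Rudin}. For $A\in\alg$ we have
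$|\varphi(A)|\leq\|A\|$ and
\begin{equation}\label{Radius}
\lim_{n\to\infty}\|A^n\|^{1/n}=\max_\varphi|\varphi(A)|,
\end{equation}
and $A$ is invertible in $\alg$ if and only if no character vanishes at $A$.

By Zorn's lemma, any commuting family in $\bop(V_{\I})$ lies in a maximal
commutative subalgebra of $\bop(V_{\I})$. Such an algebra contains every
operator that commutes with it. It is therefore closed and unital, and it
contains the inverse of each of its bijective elements.

\begin{lemma}\label{Local}
Let $\alg$ be a commutative unital complex Banach algebra, let $A,P\in\alg$
with $P^2=P$, and consider the condition
\begin{equation}\label{NonZero}
\varphi(A)\neq0\quad\text{for every character $\varphi$ with }\varphi(P)=1.
\end{equation}
\begin{enumerate}[(i)]
\item If \eqref{NonZero} holds, then $BA=P$ for some $B\in\alg$. In particular,
$P=0$ if no character has the value $1$ at $P$.
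\item If $\alg$ is a maximal commutative subalgebra of $\bop(V_{\I})$, then
\eqref{NonZero} holds if and only if $A|_{\ran P}$ is invertible. If moreover
$A,P\in\bop(V)$, then
\begin{equation}\label{SSpec}
\sigma_S(A|_{\ran P})=\bigcup_{\varphi(P)=1}[\varphi(A)].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=AP+\id-P$. Since $\varphi(P)\in\{0,1\}$, condition \eqref{NonZero} means
that no character vanishes at $U$, that is, that $U$ is invertible in $\alg$.
For (i) take $B=U^{-1}P$; the last assertion of (i) is the case $A=0$. For (ii)
note that $U$ acts as $A$ on $\ran P$ and as the identity on $\ker P$. Applying
the resulting equivalence to $\Q_s(A)$ gives \eqref{SSpec}.
\end{proof}

\section{Bounded Quaternionic Spectral Operators}\label{SpecOps}

\begin{definition}[{\cite[Section~5]{Gantner}}]\label{Spectral}
A spectral system $(E,J)$ is a \emph{spectral decomposition} of $T\in\bop(V)$ if
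\begin{enumerate}[(i)]
\item $T$ commutes with $J$ and with every $E(\Delta)$,
\item $\sigma_S(T|_{\ran E(\Delta)})\subset\overline{\Delta}$ for every
$\Delta\in\sBorel$,
\item $a\id-bJ-T$ is invertible on $\ran E(\hh\setminus\rr)$ for all $a\in\rr$
and $b>0$.
\end{enumerate}
An operator that has a spectral decomposition is called \emph{spectral}.
\end{definition}

We first express this definition in terms of characters.

\begin{lemma}\label{Criterion}
Let $T\in\bop(V)$, let $(E,J)$ be a spectral system, and let $\alg$ be a maximal
commutative subalgebra of $\bop(V_{\I})$ containing $T$, $J$ and all
$E(\Delta)$. Then $(E,J)$ is a spectral decomposition of $T$ if and only if,
for every character $\varphi$ of $\alg$, the number $\lambda=\varphi(T)$
satisfies
\begin{align}
&\lambda\in\overline{\Delta}\quad\text{whenever }\varphi(E(\Delta))=1,
\tag{A}\label{A}\\
&\lambda=\lambda_0+\varphi(J)\lambda_1.\tag{B}\label{B}
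\end{align}
In this case $E(K)=\id$ for a bounded set $K\in\sBorel$.
\end{lemma}

\begin{proof}
Condition (i) of Definition~\ref{Spectral} holds because $\alg$ is commutative,
and (ii) is equivalent to \eqref{A} by \eqref{SSpec}. Assume \eqref{A}.

If $\varphi(E(\rr))=1$, then $\lambda$ is real and \eqref{B} holds trivially.
The remaining characters are those with $\varphi(E(\hh\setminus\rr))=1$. For
them $\varphi(J)=\pm\I$ by \eqref{System}, so that $\lambda=a-b\varphi(J)$ with
unique real numbers $a$ and $b$. Here $a=\lambda_0$ and $|b|=\lambda_1$. By
Lemma~\ref{Local}(ii), condition (iii) says that $b>0$ occurs for none of these
characters. In other words $b=-\lambda_1$ for all of them, which is \eqref{B}.

Finally, let $K=\{s:|s|\leq\|T\|+1\}$. Since $|\lambda|\leq\|T\|$, condition
\eqref{A} excludes $\varphi(E(\hh\setminus K))=1$. Thus $E(\hh\setminus K)=0$ by
Lemma~\ref{Local}(i).
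\end{proof}

The next result contains all the commutation and uniqueness statements that we
need.

\begin{proposition}\label{Intertwine}
Let $(E,J)$ and $(E',J')$ be spectral decompositions of $T$ and $T'$. If
$X\in\bop(V_{\I})$ satisfies $T'X=XT$, then
\[
E'(\Delta)X=XE(\Delta)\quad\text{for all }\Delta\in\sBorel
\qquad\text{and}\qquad J'X=XJ.
\]
\end{proposition}

\begin{proof}
Let $\mathcal{X}$ be the complex Banach space of all such $X$. We may assume
$\mathcal{X}\neq\{0\}$. Choose algebras $\alg$ and $\alg'$ for $(T,E,J)$ and
$(T',E',J')$ as in Lemma~\ref{Criterion}. The multiplications
\[
R_AX=XA\quad(A\in\alg),\qquad L_{A'}X=A'X\quad(A'\in\alg')
\]
map $\mathcal{X}$ into itself and commute with one another, so they generate a
commutative unital Banach algebra $\mathcal{C}\subset\bop(\mathcal{X})$. A
character $\psi$ of $\mathcal{C}$ induces characters $\varphi(A)=\psi(R_A)$ of
$\alg$ and $\varphi'(A')=\psi(L_{A'})$ of $\alg'$. As $R_T=L_{T'}$ on
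$\mathcal{X}$, conditions \eqref{A} and \eqref{B} hold for $\varphi$ and
$\varphi'$ with \emph{the same} number $\lambda=\varphi(T)=\varphi'(T')$.

\emph{Step 1: the measures.}
Let $\Delta,\Delta'\in\sBorel$ be closed and disjoint. If some $\psi$ had the
value $1$ at the idempotent $L_{E'(\Delta')}R_{E(\Delta)}$, then \eqref{A} would
give $\lambda\in\Delta\cap\Delta'$. By Lemma~\ref{Local}(i) this idempotent is
zero, that is, $E'(\Delta')XE(\Delta)=0$ for all $X\in\mathcal{X}$.

Now let $\Delta\in\sBorel$ be closed. The closed axially symmetric sets
$\Delta_n=\{s:\dist(s,\Delta)\geq1/n\}$ increase to $\hh\setminus\Delta$, and
\[
E'(\Delta)XE(\Delta_n)=0=E'(\Delta_n)XE(\Delta).
\]
Taking strong limits, we obtain
$E'(\Delta)X=E'(\Delta)XE(\Delta)=XE(\Delta)$. The sets for which
$E'(\Delta)X=XE(\Delta)$ are stable under complements, finite intersections and
increasing countable unions. They form a $\sigma$-algebra and hence exhaust
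$\sBorel$.

\emph{Step 2: the orientations.}
By Step~1 and \eqref{System} we have $L_{J'}^2=R_J^2$. Put
$D_n=\{s:s_1\geq1/n\}$. If $\psi(R_{E(D_n)})=1$, then $\lambda_1\geq1/n$ by
\eqref{A}, and \eqref{B} gives
\[
\varphi(J)=\varphi'(J')=(\lambda-\lambda_0)/\lambda_1\neq0.
\]
Thus $\psi(L_{J'}+R_J)\neq0$, and Lemma~\ref{Local}(i) provides
$B\in\mathcal{C}$ with $B(L_{J'}+R_J)=R_{E(D_n)}$. Consequently
\[
R_{E(D_n)}(L_{J'}-R_J)=B(L_{J'}^2-R_J^2)=0,
\]
which means $(J'X-XJ)E(D_n)=0$. Letting $n\to\infty$, we see that $J'X-XJ$
vanishes on $\ran E(\hh\setminus\rr)$. It also vanishes on $\ran E(\rr)$,
because $J'XE(\rr)=J'E'(\rr)X=0$ and $JE(\rr)=0$.
\end{proof}

\begin{corollary}\label{Unique}
A spectral operator $T$ has only one spectral decomposition $(E,J)$, and every
bounded operator that commutes with $T$ commutes with $E$ and $J$.
\end{corollary}

\begin{proof}
Take $T'=T$ in Proposition~\ref{Intertwine}, with $X=\id$ for the first claim
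and $(E',J')=(E,J)$ for the second.
\end{proof}

\section{Canonical Reduction of Quaternionic Spectral Operators}
\label{Reduction}

\begin{definition}
A spectral operator $S$ with spectral decomposition $(E,J)$ is of \emph{scalar
type} if $S=\int_{\hh}s\,dE_J(s)$. An operator $N$ is \emph{quasi-nilpotent} if
$\|N^n\|^{1/n}\to0$.
\end{definition}

The integral is defined thanks to the last assertion of Lemma~\ref{Criterion}.
We can now prove Gantner's theorem.

\begin{theorem}\label{Main}
For $T\in\bop(V)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is spectral.
\item $T=S+N$, where $S\in\bop(V)$ is of scalar type, $N\in\bop(V)$ is
quasi-nilpotent and $SN=NS$.
\end{enumerate}
The operators $S$ and $N$ are then determined by $T$, we have
$\sigma_S(T)=\sigma_S(S)$, and the spectral decompositions of $T$ and $S$
coincide.
\end{theorem}

\begin{proof}
Let $T$ be spectral with spectral decomposition $(E,J)$, and take $\alg$ and $K$
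as in Lemma~\ref{Criterion}. The operator $S=\int_{\hh}s\,dE_J(s)$ belongs to
$\alg$, since $\alg$ is closed. Fix a character $\varphi$ of $\alg$ and put
$\lambda=\varphi(T)$.

Let $f(s)$ be $s_0$ or $s_1$. Given $\varepsilon>0$, split $K$ into finitely
many disjoint sets $\Delta_k\in\sBorel$ and choose $a_k\in\rr$ such that
$|f-a_k|\leq\varepsilon$ on $\Delta_k$. The numbers $\varphi(E(\Delta_k))$ lie in
$\{0,1\}$ and add up to $1$, so exactly one of them, say the $m$-th, equals $1$.
By \eqref{A} we have $\lambda\in\overline{\Delta_m}$, and the continuity of $f$
gives
\[
\Big|\varphi\Big(\sum_ka_kE(\Delta_k)\Big)-f(\lambda)\Big|
=|a_m-f(\lambda)|\leq\varepsilon.
\]
Letting $\varepsilon\to0$, we find $\varphi\big(\int_Kf\,dE\big)=f(\lambda)$.
Now \eqref{Integral} and \eqref{B} yield
\[
\varphi(S)=\lambda_0+\varphi(J)\lambda_1=\varphi(T).
\]
Hence $N=T-S\in\alg$ commutes with $S$ and is quasi-nilpotent by
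\eqref{Radius}. Conditions \eqref{A} and \eqref{B} involve $T$ only through
$\varphi(T)$, so they hold for $S$ too. By Lemma~\ref{Criterion}, $(E,J)$ is a
spectral decomposition of $S$, and $S$ is of scalar type.

Conversely, let $T=S+N$ be any representation as in (ii), and let $(E,J)$ be the
spectral decomposition of $S$. By Corollary~\ref{Unique}, $N$ commutes with $E$
and $J$. We can therefore choose a maximal commutative subalgebra of
$\bop(V_{\I})$ containing $S$, $N$, $J$ and all $E(\Delta)$. Its characters
vanish at $N$ by \eqref{Radius}, so again $\varphi(T)=\varphi(S)$ for all
$\varphi$. Lemma~\ref{Criterion} shows that $(E,J)$ is a spectral decomposition
of $T$, and \eqref{SSpec} with $P=\id$ gives $\sigma_S(T)=\sigma_S(S)$. By
Corollary~\ref{Unique}, $T$ has no other spectral decomposition. Thus $T$
determines $S=\int_{\hh}s\,dE_J(s)$, and with it $N$.
\end{proof}

This completes the proof of the canonical reduction. The same tools also give
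the correspondence on which the transfer route rests
\cite[Section~5]{Gantner}. Recall that $T$ is spectral on $V_{\I}$ in Dunford's
sense if it has a \emph{resolution of the identity}. This is a spectral measure
$F$ on the Borel sets of $\cc$, with values in $\bop(V_{\I})$, that commutes
with $T$ and satisfies $\sigma(T|_{\ran F(\delta)})\subset\overline{\delta}$. By
Lemma~\ref{Local}(ii), the last condition is \eqref{A} with $F$ in place of $E$.
We write $\cc^{\pm}$ for the open upper and lower half-planes.

\begin{corollary}
An operator $T\in\bop(V)$ is spectral if and only if it has a resolution of the
identity $F$ on $V_{\I}$. In this case
\begin{equation}\label{Transfer}
E(\Delta)=F(\Delta\cap\cc),\qquad J=\I F(\cc^+)-\I F(\cc^-).
\end{equation}
\end{corollary}

\begin{proof}
Given a spectral decomposition $(E,J)$, put $P_\pm=-\frac12(J^2\pm\I J)$. Since
$J^3=-J$, these are projections with $P_+P_-=0$ and
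$P_++P_-=E(\hh\setminus\rr)$, and $\varphi(P_\pm)=1$ exactly when
$\varphi(J)=\pm\I$. With $[\delta]=\bigcup_{z\in\delta}[z]$, the formula
\[
F(\delta)=E(\delta\cap\rr)+P_+E([\delta\cap\cc^+])+P_-E([\delta\cap\cc^-])
\]
defines a spectral measure commuting with $T$, because $\delta\mapsto[\delta]$
preserves unions and intersections within each half-plane. If
$\varphi(F(\delta))=1$, then $\varphi$ equals $1$ at one of the three summands.
For the first summand, \eqref{A} gives $\lambda\in\overline{\delta}$. For the
other two, \eqref{A} gives $\lambda\in\overline{[\delta\cap\cc^\pm]}$ and
\eqref{B} gives $\lambda=\lambda_0\pm\I\lambda_1$, so again
$\lambda\in\overline{\delta}$.

Conversely, let $F$ be a resolution of the identity. Step~1 in the proof of
Proposition~\ref{Intertwine} uses only \eqref{A}. Applied to Borel subsets of
$\cc$, it shows that $F$ is unique. Choose an imaginary unit $\mathsf{j}$ that
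anticommutes with $\I$, and let $\kappa v=v\mathsf{j}$. This is an antilinear
isometric bijection of $V_{\I}$ that commutes with $T$. If $\delta^*$ denotes
the reflection of $\delta$ in $\rr$, then
$\delta\mapsto\kappa^{-1}F(\delta^*)\kappa$ is another resolution of the
identity for $T$, whence $\kappa F(\delta)=F(\delta^*)\kappa$. The operators in
\eqref{Transfer} therefore commute with $\kappa$ and so belong to $\bop(V)$.
They form a spectral system. Condition \eqref{A} for $F$ implies \eqref{A} for
$E$, and when applied to $\rr$, $\cc^+$ and $\cc^-$ it gives \eqref{B}.
Lemma~\ref{Criterion} finishes the proof.
\end{proof}

\section{Concluding Remarks}\label{Conclusions}

The proof of Theorem~\ref{Main} uses countable additivity only in
Proposition~\ref{Intertwine}. If $E$ is merely bounded and finitely additive and
the conditions of Definition~\ref{Spectral} hold, then
$T-\int_{\hh}s\,dE_J(s)$ is still quasi-nilpotent.

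The quaternionic structure enters that proof only through the inclusion
$\bop(V)\subset\bop(V_{\I})$. The imaginary unit $\I$ serves to provide complex
characters, and none of the objects $E$, $J$, $S$ and $N$ depends on its choice.

\end{document}
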